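\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\LS}{\Lambda_{\mathrm{Sh}}}
\newcommand{\LZ}{\Lambda_{\mathrm{ZY}}}
\newcommand{\Fs}{F_{\mathrm s}}
\newcommand{\Fd}{F_{\mathrm d}}

\title{Secret Sharing above the Shannon Ceiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every sufficiently large \(n\), we give an explicit access structure on
\(n\) participants such that, in any perfect scheme realising it with secret
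\(S\), the share entropies add up to at least
\[
  \left(\frac35-o(1)\right)n^2H(S).
\]
Consequently the largest share entropy is at least
\[
  \left(\frac35-o(1)\right)nH(S).
\]
The best previous leading constants, due to Williamson, were \(1/9\) for the
total and \(1/6\) for the maximum.

We also determine the Shannon ceiling asymptotically.  Over all access
structures on \(n\) participants, the strongest normalised bounds that follow
from the Shannon inequalities are \((1/2+o(1))n^2\) for the total and
\((1/2+o(1))n\) for the maximum.  Our lower bounds therefore exceed what those
inequalities can prove for any access structure.  The one further inequality
we use is that of Zhang and Yeung.
\end{abstract}

\section{Introduction}

In a perfect secret-sharing scheme, the shares of an authorised coalition
determine the secret, and the shares of any other coalition are independent of
it.  We study how much larger than the secret the shares may be forced to be
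when there are \(n\) participants.

Csirmaz proved lower bounds of \(\Omega(n/\log n)\) for the largest share
\cite{Csirmaz1997} and \(\Omega(n^2/\log n)\) for the total
\cite{Csirmaz1996}, in units of the secret size.  He also showed that the
Shannon inequalities cannot force a share to be larger than \(n\).  Williamson
recently removed the logarithms, obtaining \(n/6+1/2\) and \(n^2/9+2n/3\)
\cite{Williamson2026}.  These are the best bounds for general schemes that we
know of; exponential bounds are available for restricted classes, such as
multilinear schemes \cite{Khazaei2026}.  We prove lower bounds of
\((3/5-o(1))n\) and \((3/5-o(1))n^2\) for general schemes
(Corollary~\ref{cor:complexity}).  We also show that the best constant the
Shannon inequalities can give, for either measure, is exactly \(1/2\)
(Theorem~\ref{thm:ceiling}).

Beimel, Livne and Padr\'o brought the Zhang--Yeung inequality
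\cite{ZhangYeung1998} into secret sharing, applying it to the V\'amos matroid
\cite{BLP2008}.  Later work used non-Shannon arguments to sharpen the bounds
for a number of small access structures \cite{FKMP2020,GR2019}.  To our
knowledge, ours is the first bound for general schemes that exceeds the Shannon
bound of \emph{every} access structure on the same number of participants.  The
improvement is in the leading constant and takes effect only for very large
\(n\).  We do not improve the order of growth, and Beimel and Orlov showed that
the Zhang--Yeung inequality cannot give a superlinear bound on the largest share
\cite{BeimelOrlov2011}; see also \cite{MPY2016}.

Our access structure has \(n-o(n)\) helpers and \(o(n)\) selectors.  The
selectors in a coalition choose a weighted threshold rule, which its helpers
must then satisfy.  The selection mechanism is adapted from Williamson's cyclic
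matchings, and telescoping along a growing set of helpers is an idea from the
proofs of Csirmaz and Williamson.

The proof applies the Zhang--Yeung inequality to four helpers at a time, in a
V\'amos-type pattern and in its complement.  On average, the entropies involved
split into a symmetric function, which telescopes, and a Lipschitz error.  The
main new step is a distribution of patterns under which every Lipschitz error
nearly cancels.  No linearity assumption is made about the scheme.

\section{Information inequalities and secret-sharing patterns}
\label{s:2}

All random variables take finitely many values.  An access structure on a
finite set \(\cP\) is an upward-closed family \(\Gamma\) of \emph{authorised}
coalitions, with \(\varnothing\notin\Gamma\).  Let \(\chi_\Gamma\) be its
indicator function.  A scheme consists of a secret \(S\) with \(H(S)>0\) and one
share for each participant.  We identify participants with their shares and
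write unions by juxtaposition.  The scheme is \emph{perfect} for \(\Gamma\) if
\(I(S;A)=\chi_\Gamma(A)H(S)\) for every coalition \(A\), or equivalently if
\begin{equation}\label{eq:perfect}
 H(AS)=H(A)+\bigl(1-\chi_\Gamma(A)\bigr)H(S)
 \qquad(A\subseteq\cP).
\end{equation}

The Shannon inequalities say that entropy is monotone and submodular.  A
\emph{Shannon solution} for \(\Gamma\) is any monotone submodular function \(f\)
on the subsets of \(\cP\cup\{S\}\), with \(f(\varnothing)=0\) and \(f(S)=1\),
that satisfies~\eqref{eq:perfect} in place of \(H\).  Thus a bound follows from
the Shannon inequalities for the secret and shares precisely when it holds for
every Shannon solution.

The only external result we need is the following.

\begin{theorem}[Zhang and Yeung \cite{ZhangYeung1998}]\label{thm:zy}
Any four random variables \(a,b,c,d\) satisfy
\[
 I(c;d)+I(c;ab)+3I(a;b\mid c)+I(a;b\mid d)-2I(a;b)\ge0.
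\]
\end{theorem}

A \emph{frame} in a set \(\Omega\) is a tuple \(F=(J;a,b,c,d)\), where
\(J\subseteq\Omega\) and \(a,b,c,d\) are distinct elements of
\(\Omega\setminus J\).  Given a real function \(f\) on the subsets of
\(\Omega\), abbreviate \([T]=f(JT)\) for \(T\subseteq\{a,b,c,d\}\), and define
\begin{align*}
 \LS(f,F)={}&[ab]+[ac]-[a]-[abc],\\
 \LZ(f,F)={}&3[ab]+3[ac]+3[bc]+[ad]+[bd]-[cd]\\
            &-2[a]-2[b]-[c]-4[abc]-[abd].
\end{align*}
When \(f\) is entropy, the first expression is \(I(b;c\mid Ja)\).  The second is
the expansion of the left side of Theorem~\ref{thm:zy}, with every term
conditioned on \(J\).

Now let \(\Gamma\) be an access structure on \(\Omega\).  Suppose that \(JT\) is
unauthorised whenever \(|T|=1\) and authorised whenever \(|T|=3\).  We call
\(F\) \emph{sparse} if \(cd\) is the only pair \(T\) with \(JT\) authorised, and
\emph{dense} if \(cd\) is the only pair \(T\) with \(JT\) unauthorised.

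We treat both expressions at once.  From now on \((\Lambda,\kappa,\gamma)\)
denotes either of the triples
\[
 (\LS,1,1),\qquad(\LZ,5,6).
\]
The following properties can be read off from the coefficients.
\begin{itemize}
\item[(P1)] The absolute values of the coefficients of \(\Lambda\) add up to at
most \(22\).
\item[(P2)] If \([T]=\lambda_0+\sum_{i\in T}\lambda_i\) for some numbers
\(\lambda_0,\lambda_a,\lambda_b,\lambda_c,\lambda_d\), then \(\Lambda(f,F)=0\).
We call such a function of \(T\) \emph{affine}.
\item[(P3)] If \([T]=g(|T|)\), then
\(\Lambda(f,F)=\kappa\bigl(2g(2)-g(1)-g(3)\bigr)\).
\item[(P4)] \(\Lambda(\chi_\Gamma,F)\) equals \(-\gamma\) if \(F\) is sparse and
\(+\gamma\) if \(F\) is dense.
\end{itemize}

\begin{lemma}\label{lem:frame}
In a perfect scheme, every frame \(F\) in \(\cP\) has \(\Lambda(H,F)\ge0\), and
every dense frame has \(\Lambda(H,F)\ge\gamma H(S)\).  For \(\Lambda=\LS\), the
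same is true of every Shannon solution.
\end{lemma}

\begin{proof}
For \(\LS\), nonnegativity is submodularity.  For \(\LZ\), apply
Theorem~\ref{thm:zy} conditionally on each value of the shares in \(J\), and
average.  Using \(JS\) instead of \(J\) shows that \(\Lambda(H_S,F)\ge0\) as
well, where \(H_S(A)=H(AS)\).  By~\eqref{eq:perfect} and (P2),
\[
 \Lambda(H,F)=\Lambda(H_S,F)+\Lambda(\chi_\Gamma,F)H(S).
\]
The bound for dense frames now follows from (P4).
\end{proof}

\section{A threshold-selector access structure}
\label{s:3}

Fix positive integers \(N,M,q\) with
\begin{equation}\label{eq:room}
 q^2\ge(M+1)^M(MN+1).
\end{equation}
The participants are \(N\) \emph{helpers} and \(4q\) \emph{selectors}:
\[
 \cH=\{h_1,\ldots,h_N\},\qquad
 \cV=\{X_{1,i},X_{2,i},Y_{1,i},Y_{2,i}:i\in\Z_q\}.
\]
The \emph{class} of \(h_i\) is the residue of \(i\) modulo \(M\).

A \emph{rule} is a pair \((\omega,\theta)\), where \(\omega\) gives each class a
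weight in \(\{0,\ldots,M\}\) and \(\theta\in\{0,\ldots,MN\}\).  It
\emph{accepts} a set \(L\subseteq\cH\) if \(\omega(L)>\theta\), where
\(\omega(L)\) is the sum, over the helpers in \(L\), of the weights of their
classes.  By~\eqref{eq:room}, we can list all rules as
\((\rho_t)_{t\in\Z_q^2}\).  We do so lexicographically, filling any remaining
places with the rule \((0,0)\).

Let \(\mathbf X\) be the set of all \(2q\) selectors of type \(X\).  For
\(u,v\in\Z_q^2\), put
\[
 C_u^-=\mathbf X\setminus\{X_{1,u_1},X_{2,u_2}\},\qquad
 C_v^+=\mathbf X\cup\{Y_{1,v_1},Y_{2,v_2}\},\qquad
 C_{u,v}=C_u^-\cup\{Y_{1,v_1},Y_{2,v_2}\}.
\]
Thus \(C_u^-\subset C_{u,v}\subset C_v^+\).  Define \(\Gamma_{N,M,q}\) by
declaring \(A\) authorised when there are \(u,v\in\Z_q^2\) with
\[
 C_{u,v}\subseteq A
 \quad\text{and}\quad
 \rho_{v-u}\text{ accepts }A\cap\cH.
\]
This condition is monotone and can be tested in time polynomial in the number
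of participants.  The sets \(C_{u,v}\) are distinct and have equal size, so none
contains another.  Hence, for \(L\subseteq\cH\),
\begin{equation}\label{eq:select}
 C_{u,v}L\text{ is authorised}
 \quad\Longleftrightarrow\quad
 \rho_{v-u}\text{ accepts }L.
\end{equation}

Our main theorem is the following.  Section~\ref{s:4} constructs a certificate
and bounds it from below, and Sections~\ref{s:5} and~\ref{s:6} bound it from
above.  We have not tried to optimise the constant \(c_0=3\cdot10^6\).

\begin{theorem}\label{thm:main}
Let \(m\) be a positive integer, and suppose that \(N\ge M\ge2^{c_0m}\) and
that~\eqref{eq:room} holds.  Then every perfect scheme for \(\Gamma_{N,M,q}\)
satisfies
\begin{equation}\label{eq:main}
 \frac1N\sum_{a\in\cH}H(a)+\frac1{mq}\sum_{a\in\cV}H(a)
 \ge\frac35\left(1-\frac1m\right)(N-M)H(S).
\end{equation}
With \(1/2\) in place of \(3/5\), the inequality holds for every Shannon
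solution.
\end{theorem}

\section{The entropy certificate}
\label{s:4}

We define an auxiliary weighted threshold structure, depending only on \(m\),
together with two random frames in it.  We then place random copies of this
structure inside \(\Gamma_{N,M,q}\).

\paragraph{The auxiliary structure.}
Put \(k=10^4m\).  Let \(\cD\) be the set of products
\(\prod_{p\le23}p^{i_p}\), where \(p\) runs over primes and \(0\le i_p<k\).  Set
\[
 W=25\max\cD,\qquad R=kW,\qquad Q=RW^2,
\]
\[
 \Omega=\{1,\ldots,W\}\times\{-Q+1,\ldots,Q\},\qquad r=|\Omega|=2kW^4.
\]
The product of the primes up to \(23\) is less than \(2^{28}\).  Therefore
\(W\le2^{28k}\) and \(r\le2^{113k}\), and so
\begin{equation}\label{eq:small}
 W\le r\le mr^2\le2^{227k}\le M.
\end{equation}
Give \((j,i)\in\Omega\) the weight \(w(j,i)=j\), and let
\(\theta_*=QW(W+1)/2\) be half the total weight.  The auxiliary access structure
\(\Gamma_*\) consists of the sets \(T\subseteq\Omega\) with \(w(T)>\theta_*\).

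For \(x\in\Z^W\), define
\[
 U(x)=\{(j,i)\in\Omega:i\le x_j\},\qquad
 \langle x\rangle=\sum_{j=1}^Wjx_j.
\]
If \(x\in[-Q,Q]^W\), then \(w(U(x))=\theta_*+\langle x\rangle\).  For such
\(x\), the set \(U(x)\) is authorised exactly when \(\langle x\rangle>0\).

\paragraph{Two random frames.}
Let \(e_1,\ldots,e_W\) be the standard basis of \(\Z^W\), and put
\(g_j=e_j-je_1\), so that \(\langle g_j\rangle=0\) and \(g_1=0\).  Choose
independently a uniform \(s\in\cD\) and uniform
\(z_2,\ldots,z_W\in\{0,\ldots,R-1\}\).  Put
\[
 z=\sum_{j=2}^Wz_jg_j.
\]
Consider the two lists
\[
 (\nu_a,\nu_b,\nu_c,\nu_d;\vartheta)=(8,10,12,14;25)
 \quad\text{and}\quad(12,14,8,10;19).
\]
Each list defines a random frame, called \(\Fs\) for the first and \(\Fd\) for
the second.  Its base is \(U(x)\), where \(x=z-s\vartheta e_1\), and its element
labelled \(i\in\{a,b,c,d\}\) is \((s\nu_i,x_{s\nu_i}+1)\).

The four indices \(s\nu_i\) are distinct and lie between \(2\) and \(W\).
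Moreover \(0\le x_j<R\) for \(j\ge2\), and
\(0\ge x_1\ge-(R-1)W^2-W\ge-Q\).  So this is a frame in \(\Omega\).  Adding the
elements labelled by \(T\) to its base gives \(U(x^T)\), where
\begin{equation}\label{eq:corner}
 x^T=z-s\vartheta e_1+\sum_{i\in T}e_{s\nu_i}\in[-Q,Q]^W.
\end{equation}
We have \(\langle x^T\rangle=sy_T\), where
\(y_T=\sum_{i\in T}\nu_i-\vartheta\).  Every \(y_T\) is odd and satisfies
\(|y_T|\le25\).  For \(1\le|T|\le3\), the values are:
\[
\begin{array}{c|rrrr|rrrrrr|rrrr}
 T&a&b&c&d&ab&ac&ad&bc&bd&cd&abc&abd&acd&bcd\\ \hline
 \Fs&-17&-15&-13&-11&-7&-5&-3&-3&-1&1&5&7&9&11\\
 \Fd&-7&-5&-11&-9&7&1&3&3&5&-1&15&17&11&13
\end{array}
\]
Thus \(\Fs\) is always sparse and \(\Fd\) is always dense for \(\Gamma_*\).

\paragraph{Placing the auxiliary structure.}
Number the elements of \(\Omega\) as \(1,\ldots,r\).  Let
\(\pi=(\pi_1,\ldots,\pi_N)\) be a uniformly random ordering of the helpers.  For
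\(0\le j\le N\), \(0\le\ell\le N-r\) and \(T\subseteq\Omega\), put
\[
 L_j=\{\pi_1,\ldots,\pi_j\},\qquad
 L_{\ell,T}=L_\ell\cup\{\pi_{\ell+i}:i\in T\}.
\]
Call \(\ell\) \emph{good} if \(\pi_{\ell+1},\ldots,\pi_{\ell+r}\) lie in distinct
classes.  Each helper shares its class with at most \((N-1)/M\) others.  By
\eqref{eq:small}, a given \(\ell\) is therefore good with probability at least
\(1-\binom r2/M\ge1-1/m\).

If \(\ell\) is good, give the class of \(\pi_{\ell+i}\) the weight \(w(i)\) for
each \(i\in\Omega\), and give all other classes weight zero.  Call this
weighting \(\omega\), and set \(\theta=\omega(L_\ell)+\theta_*\).  The pair
\((\omega,\theta)\) is a rule, since \(W\le M\) and
\(\theta\le\omega(L_{\ell+r})\le MN\).  It accepts \(L_{\ell,T}\) exactly when
\(T\in\Gamma_*\).  Let \(t_\ell\) be the first index of this rule in the list
\((\rho_t)\).  If \(\ell\) is not good, put \(t_\ell=0\).

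Finally, choose \(u\in\Z_q^2\) uniformly and independently of \(\pi\), and set
\(v_\ell=u+t_\ell\).  Conditional on \(\pi\), the index \(v_\ell\) is uniform.
Hence
\begin{equation}\label{eq:indep}
 \text{each of }u\text{ and }v_\ell
 \text{ is uniform and independent of }\pi.
\end{equation}

\paragraph{The certificate.}
Fix a perfect scheme for \(\Gamma_{N,M,q}\), and define
\[
 \Phi(T)=\sum_{\ell=0}^{N-r}\E\,H(C_{u,v_\ell}L_{\ell,T})
 \qquad(T\subseteq\Omega).
\]
Here each coalition has a fixed entropy, and the expectation is over the choice
of coalition.  Our certificate is
\[
 \cB=\E\,\Lambda(\Phi,\Fs)+\E\,\Lambda(\Phi,\Fd),
\]
where these expectations are over the two frames.

For fixed \(\pi,u,\ell\), a frame \((J;a,b,c,d)\) in \(\Omega\) gives the frame
\[
 (C_{u,v_\ell}L_{\ell,J};\,\pi_{\ell+a},\pi_{\ell+b},\pi_{\ell+c},\pi_{\ell+d})
\]
in the participant set.  By Lemma~\ref{lem:frame}, its contribution to \(\cB\)
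is nonnegative.  If \(\ell\) is good and the original frame is dense, then the
new frame is dense by~\eqref{eq:select}, and \(\Lambda\) is at least
\(\gamma H(S)\) on it.  There are \(N-r+1\ge N-M\) values of \(\ell\), so
\begin{equation}\label{eq:lower}
 \cB\ge\gamma\left(1-\frac1m\right)(N-M)H(S).
\end{equation}

\section{Translations and dilations}
\label{s:5}

Call a function \(\psi\) on the subsets of \(\Omega\) \emph{\(K\)-Lipschitz} if
adding one element to its argument changes its value by at most \(K\).

\begin{lemma}\label{lem:cancel}
Every \(K\)-Lipschitz function \(\psi\) satisfies
\[
 \bigl|\E\,\Lambda(\psi,\Fs)+\E\,\Lambda(\psi,\Fd)\bigr|\le\frac Km.
\]
\end{lemma}

Averaging over the translation \(z\) will make \(\psi\) nearly the sum of an
affine function and a bounded function of the weight.  Averaging over the
dilation \(s\) will leave only the sign of the weight, and then (P4) applies.
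The tools are classical: both averages are over F{\o}lner sets
\cite{Folner1955}, and the middle step is a finite form of the stability of
additive functions \cite{Hyers1941}.  We give the estimates in full.

\begin{proof}
Constant functions contribute zero by (P2), so we may scale to \(K=1\).  Write
\(\psi(x)\) for \(\psi(U(x))\).  The sets \(U(x)\) and \(U(x+e_j)\) differ in at
most one element, so \(|\psi(x)-\psi(x')|\le\|x-x'\|_1\) on all of \(\Z^W\).

\paragraph{Translations.}
Define
\[
 \bar\psi(x)=\E\,\psi(x+z),\qquad
 D_j(x)=\bar\psi(x+g_j)-\bar\psi(x).
\]
The function \(\bar\psi\) is also \(1\)-Lipschitz on \(\Z^W\), and \(D_1=0\).
For \(j\ge2\), put \(z'=z-z_jg_j\).  The average over \(z_j\) telescopes, giving
\[
 D_j(x)=\frac1R\,\E\bigl[\psi(x+z'+Rg_j)-\psi(x+z')\bigr].
\]
With \(\mu_j=D_j(0)\), it follows that
\begin{equation}\label{eq:slope}
 |D_j(x)-\mu_j|\le\frac{2\|x\|_1}R\qquad(1\le j\le W).
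\end{equation}

Put \(P(y)=\bar\psi(ye_1)\) for \(y\in\Z\).  Let \(|y|\le W\), and let
\(j_1,\ldots,j_t\in\{1,\ldots,W\}\) with \(t\le4\).  In the vector
\(ye_1+\sum_ie_{j_i}\), replace the terms \(e_{j_i}\) one at a time by
\(j_ie_1\).  Each replacement subtracts \(g_{j_i}\), and every vector encountered
has \(\ell_1\)-norm at most \(5W\).  By~\eqref{eq:slope},
\begin{equation}\label{eq:collapse}
 \left|\bar\psi\Bigl(ye_1+\sum_ie_{j_i}\Bigr)
  -P\Bigl(y+\sum_ij_i\Bigr)-\sum_i\mu_{j_i}\right|
 \le\frac{40W}R=\frac{40}k.
\end{equation}

\paragraph{A bounded remainder.}
Let \(\Delta(y,j)=P(y+j)-P(y)\).  The case \(t=1\) of~\eqref{eq:collapse}, with
the Lipschitz property of \(\bar\psi\), gives
\(|\Delta(y,j)+\mu_j|\le1+40/k\).  Therefore
\begin{equation}\label{eq:almost}
 |\Delta(y,j)-\Delta(0,j)|\le3
 \qquad(|y|\le W,\ 1\le j\le W).
\end{equation}
Telescoping shows that
\[
 \sum_{y=0}^{W-1}\Delta(y,j)=\sum_{y=0}^{j-1}\Delta(y,W).
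\]
Applying~\eqref{eq:almost} to each term yields
\(|W\Delta(0,j)-j\Delta(0,W)|\le3W+3j\le6W\).  Set
\[
 \lambda=\frac{\Delta(0,W)}W,\qquad
 \xi(y)=P(y)-P(0)-\lambda y.
\]
For \(1\le j\le W\), we have just shown that
\(|\xi(j)|=|\Delta(0,j)-\lambda j|\le6\).  Also
\(\xi(-j)=\lambda j-\Delta(-j,j)\), so \(|\xi(-j)|\le9\) by~\eqref{eq:almost}.
Thus
\begin{equation}\label{eq:bounded}
 |\xi(y)|\le9\qquad(|y|\le W).
\end{equation}

\paragraph{Dilations.}
An integer \(1\le y\le25\) has at most four prime factors, counted with
multiplicity, and all of them are at most \(23\).  Hence
\(\Pr[sy\notin\cD]\le4/k\).  The sets \(y\cD\) and \(\cD\) have the same size,
so the laws of \(sy\) and \(s\) are within total variation distance \(4/k\).
Put \(\xi_+=\E\,\xi(s)\) and \(\xi_-=\E\,\xi(-s)\).  Since \(25s\le W\), we
obtain from~\eqref{eq:bounded}
\begin{equation}\label{eq:dilate}
 |\E\,\xi(sy)-\xi_+|\le\frac{72}k,\qquad
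 |\E\,\xi(-sy)-\xi_-|\le\frac{72}k
 \qquad(1\le y\le25).
\end{equation}

\paragraph{The two frames.}
Consider either frame.  By~\eqref{eq:corner} and~\eqref{eq:collapse}, the
expectation of \(\psi(x^T)\) conditional on \(s\) is within \(40/k\) of
\[
 P(sy_T)+\sum_{i\in T}\mu_{s\nu_i}
 =\Bigl(P(0)-\lambda s\vartheta
   +\sum_{i\in T}(\mu_{s\nu_i}+\lambda s\nu_i)\Bigr)+\xi(sy_T).
\]
The expression in large parentheses is affine in \(T\), and so is its average
over \(s\).  By~\eqref{eq:dilate}, the function \(T\mapsto\E\,\psi(x^T)\) is
therefore within \(112/k\), at every \(T\), of an affine function plus
\[
 (\xi_+-\xi_-)\,\mathbf 1[y_T>0].
\]
The numbers \(\xi_\pm\) are the same for both frames.  Properties (P1), (P2) and
(P4) now give
\begin{align*}
 \bigl|\E\,\Lambda(\psi,\Fs)+\gamma(\xi_+-\xi_-)\bigr|&\le\frac{22\cdot112}k,\\
 \bigl|\E\,\Lambda(\psi,\Fd)-\gamma(\xi_+-\xi_-)\bigr|&\le\frac{22\cdot112}k.
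\end{align*}
Adding these bounds proves the lemma, because \(4928/k<1/m\).
\end{proof}

\section{Cancellations in the averaged certificate}
\label{s:6}

Set
\[
 \bar h=\frac1N\sum_{a\in\cH}H(a),\qquad
 K=\frac1q\sum_{a\in\cV}H(a).
\]
For \(0\le j\le N\), let
\[
 \alpha_j=\E\,H(C_u^-L_j),\qquad
 \beta_j=\E\,H(C_v^+L_j),
\]
where \(\pi,u,v\) are independent and uniform.  Since
\(\alpha_{j+1}-\alpha_j=\E\,H(\pi_{j+1}\mid C_u^-L_j)\), we have
\begin{equation}\label{eq:alpha}
 0\le\alpha_{j+1}-\alpha_j\le\bar h.
\end{equation}
The set \(C_v^+\) is obtained from \(C_u^-\) by adding one uniformly random
member of each of the four families of selectors.  Monotonicity and
subadditivity give
\begin{equation}\label{eq:gap}
 0\le\beta_j-\alpha_j\le K.
\end{equation}

We split \(\Phi\) into a symmetric part and a remainder:
\[
 \Phi(T)=G(|T|)+\Psi(T),\qquad
 G(j)=\sum_{\ell=0}^{N-r}\alpha_{\ell+j}\quad(0\le j\le r).
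\]

\paragraph{The symmetric part.}
For \(0\le j\le r-2\), the second difference of \(G\) telescopes to
\[
 2G(j+1)-G(j)-G(j+2)
 =(\alpha_{j+1}-\alpha_j)-(\alpha_{N-r+j+2}-\alpha_{N-r+j+1}).
\]
This is at most \(\bar h\) by~\eqref{eq:alpha}.  Taking \(j=|J|+1\) and using
(P3), we see that every frame \(F=(J;a,b,c,d)\) in \(\Omega\) satisfies
\begin{equation}\label{eq:symmetric}
 \Lambda\bigl(G(|\cdot|),F\bigr)\le\kappa\bar h.
\end{equation}

\paragraph{The remainder.}
Let \(T\subseteq\Omega\) have size \(j\), and let \(i\in\Omega\setminus T\).
Then
\[
 \Phi(Ti)-\Phi(T)
 =\sum_{\ell=0}^{N-r}\E\,H(\pi_{\ell+i}\mid C_{u,v_\ell}L_{\ell,T}).
\]
Because \(C_u^-\subset C_{u,v_\ell}\subset C_{v_\ell}^+\), submodularity gives
\[
 H(\pi_{\ell+i}\mid C_{v_\ell}^+L_{\ell,T})
 \le H(\pi_{\ell+i}\mid C_{u,v_\ell}L_{\ell,T})
 \le H(\pi_{\ell+i}\mid C_u^-L_{\ell,T}).
\]
The sets \(L_{\ell,T}\) and \(L_{\ell,Ti}\) are uniformly random sets of
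\(\ell+j\) and \(\ell+j+1\) helpers, respectively.  By~\eqref{eq:indep}, the
left and right sides therefore have expectations
\[
 \beta_{\ell+j+1}-\beta_{\ell+j}
 \quad\text{and}\quad
 \alpha_{\ell+j+1}-\alpha_{\ell+j}.
\]
Sum over \(\ell\), and subtract \(G(j+1)-G(j)\).  The result is
\[
 (\beta_{N-r+j+1}-\alpha_{N-r+j+1})-(\beta_j-\alpha_j)
 \le\Psi(Ti)-\Psi(T)\le0.
\]
By~\eqref{eq:gap}, \(\Psi\) is \(K\)-Lipschitz.

\paragraph{Conclusion.}
Apply~\eqref{eq:symmetric} to both frames and Lemma~\ref{lem:cancel} to
\(\Psi\).  Together with~\eqref{eq:lower}, this gives
\[
 \gamma\left(1-\frac1m\right)(N-M)H(S)\le\cB\le2\kappa\bar h+\frac Km.
\]
Since \(2\kappa\ge1\), we conclude that
\[
 \bar h+\frac Km\ge\frac\gamma{2\kappa}\left(1-\frac1m\right)(N-M)H(S).
\]
For \(\Lambda=\LZ\), the ratio \(\gamma/(2\kappa)\) is \(3/5\), and we
obtain~\eqref{eq:main}.  For \(\Lambda=\LS\), the ratio is \(1/2\).  In that
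case the argument has used only monotonicity, submodularity,
\(H(\varnothing)=0\) and~\eqref{eq:perfect}, so it applies to every Shannon
solution.  This completes the proof of Theorem~\ref{thm:main}.

\section{Complexity and bit-length consequences}
\label{s:7}

For an access structure \(\Gamma\) on \(\cP\), write
\[
 \tau(\Gamma)=\inf\frac{\sum_{a\in\cP}H(a)}{H(S)},\qquad
 \sigma(\Gamma)=\inf\frac{\max_{a\in\cP}H(a)}{H(S)},
\]
with both infima taken over perfect schemes for \(\Gamma\).  Let
\(\tau_{\mathrm{Sh}}(\Gamma)\) and \(\sigma_{\mathrm{Sh}}(\Gamma)\) be the
corresponding infima over Shannon solutions.  They are the strongest lower
bounds on \(\tau(\Gamma)\) and \(\sigma(\Gamma)\) that the Shannon inequalities
certify.

For large \(n\), choose
\[
 m=\left\lfloor\frac{\log_2\log_2n}{2c_0}\right\rfloor,\qquad
 M=2^{c_0m},\qquad q=\left\lceil\frac nm\right\rceil,\qquad N=n-4q.
\]
Then \(M\le\sqrt{\log_2n}\), so \((M+1)^M(MN+1)=n^{1+o(1)}\), whereas
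\(q^2=n^{2-o(1)}\).  Also \(N=(1-O(1/m))n\).  The hypotheses of
Theorem~\ref{thm:main} therefore hold once \(n\) is large enough.  Let
\(\Gamma_n=\Gamma_{N,M,q}\), which has exactly \(n\) participants.

\begin{corollary}\label{cor:complexity}
The access structures \(\Gamma_n\) satisfy
\[
 \tau(\Gamma_n)\ge\left(\frac35-O\Bigl(\frac1{\log\log n}\Bigr)\right)n^2,
 \qquad
 \sigma(\Gamma_n)\ge\left(\frac35-O\Bigl(\frac1{\log\log n}\Bigr)\right)n.
\]
With \(1/2\) in place of \(3/5\), the same bounds hold for
\(\tau_{\mathrm{Sh}}(\Gamma_n)\) and \(\sigma_{\mathrm{Sh}}(\Gamma_n)\).
\end{corollary}

\begin{proof}
Since \(mq\ge N\), the left side of~\eqref{eq:main} is at most
\(\frac1N\sum_{a\in\cP}H(a)\).  Hence
\[
 \tau(\Gamma_n)\ge\frac35\left(1-\frac1m\right)N(N-M)
 =\left(\frac35-O\Bigl(\frac1m\Bigr)\right)n^2.
\]
The largest share entropy is at least the average one, which gives the bound on
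\(\sigma\).  The last assertion follows in the same way from the last assertion
of Theorem~\ref{thm:main}.
\end{proof}

The constant \(1/2\) is optimal.  To see this, we modify the function that
Csirmaz used for his ceiling \cite{Csirmaz1997}, by halving it and adding half
the indicator of the access structure.

\begin{theorem}\label{thm:ceiling}
Every access structure \(\Gamma\) on \(n\) participants satisfies
\[
 \tau_{\mathrm{Sh}}(\Gamma)\le\frac{n(n+1)}2,\qquad
 \sigma_{\mathrm{Sh}}(\Gamma)\le\frac{n+1}2.
\]
Consequently, with maxima taken over all such \(\Gamma\),
\[
 \max_\Gamma\tau_{\mathrm{Sh}}(\Gamma)=\left(\frac12+o(1)\right)n^2,\qquad
 \max_\Gamma\sigma_{\mathrm{Sh}}(\Gamma)=\left(\frac12+o(1)\right)n.
\]
For all sufficiently large \(n\), the values \(\tau(\Gamma_n)\) and
\(\sigma(\Gamma_n)\) exceed these respective maxima.
\end{theorem}

\begin{proof}
Write \(\chi=\chi_\Gamma\) and \(\varphi(j)=\sum_{i=0}^{j-1}(n-i)\).  For
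\(A\subseteq\cP\), define
\[
 f(A)=\frac{\varphi(|A|)+\chi(A)}2,\qquad
 f(AS)=\frac{\varphi(|A|)-\chi(A)}2+1.
\]
Then \(f(\varnothing)=0\), \(f(S)=1\), and~\eqref{eq:perfect} holds.  It is
enough to check monotonicity for one added element and submodularity for two.

Adding \(S\) to \(A\) increases \(f\) by \(1-\chi(A)\ge0\).  Adding a
participant \(a\notin A\) to \(A\) or to \(AS\) increases \(f\) by at least
\((n-|A|-1)/2\ge0\).  Thus \(f\) is monotone.

For \(a\notin A\), we have
\[
 f(Aa)+f(AS)-f(A)-f(AaS)=\chi(Aa)-\chi(A)\ge0.
\]
For distinct participants \(a,b\notin A\), put
\[
 \delta=\bigl(\chi(Aa)-\chi(A)\bigr)-\bigl(\chi(Aab)-\chi(Ab)\bigr)
 \in\{-1,0,1\}.
\]
Since \(2\varphi(j+1)-\varphi(j)-\varphi(j+2)=1\), we obtain
\begin{align*}
 f(Aa)+f(Ab)-f(A)-f(Aab)&=\frac{1+\delta}2\ge0,\\
 f(AaS)+f(AbS)-f(AS)-f(AabS)&=\frac{1-\delta}2\ge0.
\end{align*}
So \(f\) is a Shannon solution, and \(f(a)\le(n+1)/2\) for every participant
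\(a\).  The remaining assertions follow from Corollary~\ref{cor:complexity}.
\end{proof}

\paragraph{Bit-length bounds.}
Take a perfect scheme for \(\Gamma_n\) whose secret is uniform on
\(\{0,1\}^{\ell_S}\), and suppose that participant \(a\) receives a string of
\(\ell_a\) bits.  Then \(H(S)=\ell_S\) and \(H(a)\le\ell_a\), so
Corollary~\ref{cor:complexity} gives
\[
 \sum_{a\in\cP}\ell_a\ge\left(\frac35-o(1)\right)n^2\ell_S,\qquad
 \max_{a\in\cP}\ell_a\ge\left(\frac35-o(1)\right)n\ell_S.
\]
The \(o(1)\) terms depend only on \(n\), so the bounds are uniform in the length
of the secret.

\end{document}
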